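\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\rank}{\mathtt{rank}}
\newcommand{\hash}{\mathtt{hash}}
\newcommand{\enc}{\mathtt{enc}}
\newcommand{\cell}{\mathtt{cell}}
\newcommand{\oh}{\overline{h}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\main}{\mathrm{main}}
\newcommand{\aux}{\mathrm{aux}}
\newcommand{\pri}{\mathrm{pr}}
\newcommand{\snd}{\mathrm{sc}}
\newcommand{\Div}{\ \mathrm{div}\ }

\title{A Short Proof of the Nearly Optimal Las Vegas Succinct Dictionary}
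\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{static dictionary} stores $n$ distinct keys from $[U]$, each with a value from $[\sigma]$, and reports the value of a queried key or the fact that it is absent.
It needs at least $\OPT:=\lceil\lg\binom{U}{n}+n\lg\sigma\rceil$ bits.
Yu (STOC 2020) showed that $\OPT+\poly\lg n+O(\lg\lg U)$ bits suffice for expected constant query time, given a fixed lookup table of size $n^{\epsilon}$.

We give a short proof of this theorem, including its stronger form for two-sided minimal perfect hashing.
The proof also improves the bounds.
For every $U$, the data structure occupies
\[
	\OPT+O(1)
\]
bits, in addition to $O(\lg n)$ random bits.
In particular, the redundancy no longer grows with $U$, which answers a question of Yu.
\end{abstract}

\section{Introduction}
The input to the \emph{static dictionary} problem is a set $S\subseteq[U]=\{0,\ldots,U-1\}$ of $n$ keys, with a value in $[\sigma]$ attached to each key.
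A query $x\in[U]$ asks for the value of $x$, and the answer is $\bot$ if $x\notin S$.
The case $\sigma=1$ is known as \emph{membership}.
Hash tables answer queries in constant time with $O(n)$ words~\cite{FKS84}, whereas counting the inputs gives a lower bound of only
\[
	\OPT:=\left\lceil\lg\binom{U}{n}+n\lg\sigma\right\rceil
\]
bits.
The space used beyond $\OPT$ is the \emph{redundancy}.

For membership in constant time, Pagh~\cite{Pagh01} and P\v{a}tra\c{s}cu~\cite{Pat08} brought the redundancy down to $n/\poly\lg n+O(\lg\lg U)$.
Yu~\cite{Yu20} then reached $\poly\lg n+O(\lg\lg U)$ for general dictionaries, with a query algorithm that never errs and takes constant time in expectation.
The proof is long.
It develops a calculus of single- and double-ended strings of fractional length, three successive rank structures for small sets, and separate constant-time structures for several kinds of unusual input.

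\subsection{Our contributions}
We show that most of this machinery can be dropped, and that the bounds improve as a result.

\begin{theorem}\label{thm_dict}
	Fix $\epsilon>0$.
	On a word RAM with word size $w=\Omega(\lg U+\lg\sigma)$, there is a randomized static dictionary of $\OPT+O(\lg n)$ bits that answers every query correctly, in expected constant time.
	It uses a lookup table of $O(n^{\epsilon})$ words that depends only on $U$, $n$ and $\sigma$.
\end{theorem}

The $O(\lg n)$ term counts the random bits, and the rest of the structure takes $\OPT+O(1)$ bits.
Yu reduced the $\lg\lg U$ term to any constant iterate of the logarithm, and asked whether it can be removed on a RAM.
Theorem~\ref{thm_dict} removes it.

\paragraph{Perfect hashing.}
As in~\cite{Yu20}, the dictionary comes from a stronger object.
A \emph{two-sided minimal perfect hashing} of $S$ is a pair of bijections $h:S\to[n]$ and $\oh:[U]\setminus S\to[U-n]$.
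The query $\hash(x)$ returns $(1,h(x))$ if $x\in S$, and $(0,\oh(x))$ otherwise.

\begin{theorem}[informal]\label{thm_informal}
	With $O(\lg n)$ random bits and a fixed table of $O(n^\epsilon)$ words, a two-sided minimal perfect hashing of $S$ can be stored in $\lg\binom{U}{n}+O(1)$ bits so that $\hash(x)$ takes expected constant time.
\end{theorem}

The formal version is Theorem~\ref{thm_main}.
Compared with the main theorem of~\cite[Section 8]{Yu20}, it lowers the redundancy from $O(\lg\lg U)$ to $O(1)$, the number of random bits from $O(\lg^{12}n)$ to $O(\lg n)$, and the worst-case time from $O(\lg^7U)$ to $O(\lg^6n)$.

One parameter needs a comment.
Yu's statement gives the probability of a slow query as $O(\lg^{-7}U)$.
For sparse sets, the proof there first passes to a universe of size about $n^{12}$ (after complementing $S$ if $n>U/2$), so the bound it establishes is $O(\lg^{-7}n)$.
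We prove this bound, with any constant in place of $7$.
It implies the bound in terms of $U$ whenever $\lg U\leq\poly\lg n$, and we do not claim the latter for larger $U$.

\subsection{Related work}
The first constant-time membership structure with $\OPT+o(\OPT)$ bits is that of Brodnik and Munro~\cite{BM99}.
Redundancy below one bit per component became possible with the spillover representation of P\v{a}tra\c{s}cu~\cite{Pat08}, which also underlies the optimal arrays of Dodis, P\v{a}tra\c{s}cu and Thorup~\cite{DPT10}.
The obstacle for dictionaries is that blocks of variable length are normally located by prefix sums, and constant-time prefix sums need large redundancy~\cite{PV10}.

Hu, Liang, Yu, Zhang and Zhou~\cite{HLYZZ25} avoid prefix sums by means of augmented retrieval, a notion developed further in~\cite{HKLYZZ25}.
For $U,\sigma\leq\poly\,n$ they obtain \emph{worst-case} constant query time with $\OPT+\poly\lg n$ bits, plus a table and a hash function of $n^\epsilon$ bits each.
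That result is incomparable with Theorem~\ref{thm_dict}.
Its proof uses Yu's rank structure for small sets as a black box.

\subsection{Technical contributions}
The plan of the data structure is Yu's.
Each block has a part of fixed size that decides most queries.
The freedom in choosing the undecided elements is used to store other data, which is a form of bits-back coding~\cite{HvC93}.
Unusual inputs pay for their own bookkeeping because they are rare.
The slow parts are kept in P\v{a}tra\c{s}cu's tree~\cite{Pat08}.
Our contribution is to carry out this plan with much less work, through four changes.

\paragraph{Small sets by prefix codes.}
We cut the range of each recursive encoding into intervals whose lengths are powers of two, in the spirit of Knuth and Yao~\cite{KY76}.
Combining many encodings is then plain concatenation behind a prefix code.
This one recursion replaces the succinct fusion trees, the classification of tries by shape, and multiway concatenation of fractional-length strings.

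\paragraph{Data interpretation with a remainder.}
Yu converts a string into a set from which the string can be read back locally.
We let the conversion leave a remainder, which is stored explicitly.
It then becomes an ordinary top-down recursion, and double-ended strings and their inverse operations disappear.

\paragraph{One structure for all rare cases.}
After a permutation of the universe built from a $3$-wise independent hash function, a query seldom meets an unbalanced block.
Such blocks may therefore be slow, and one tree serves for all of them.
The same tree encodes the data that is stored by bits-back coding, so blocks need not come in pairs.

\paragraph{Large universes in one step.}
If two keys share their $\tau$ lowest bits and no two keys share more, we save about $\tau$ bits, while a collision-free hash function costs $O(\lg n+\lg\tau)$ bits.
This replaces Yu's iterated universe reduction, which trades collisions for savings at one fixed scale at a time.

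\section{Overview}\label{sec_overview}
Assume first that $U\leq\poly\,n$.
We split the universe into blocks of $V$ elements, each expected to hold $\poly\lg n$ keys.
Nearly every block has between $m_0$ and $m_1$ keys, where $u=m_1-m_0$ is much smaller than $m_0$.

Given the key set $A$ of such a block, we add non-keys to obtain a set $T$ of size exactly $m_1$.
We then mark a set $E\subseteq T$ of exactly $u$ \emph{undecided} elements, which includes all the added ones.
Elements outside $T$ are non-keys, and elements of $T\setminus E$ are keys.
The encoding of $(T,E)$ has a fixed size, so it can be located at once, and it answers every query outside $E$.
Which elements of $E$ are keys is recorded in a tree with polylogarithmic query time.

Many pairs $(T,E)$ fit the same $A$, and an arbitrary choice would waste space.
So we encode a small \emph{secondary} region of the universe first, and hand out the bits of its encoding to the other blocks as \emph{cargo}.
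The cargo of a block determines its choice of $(T,E)$, and can be read back slowly.
A fixed query is unlikely to be undecided, secondary, or in an unbalanced block, so its expected time is constant.

\subsection{Organization}
Section~\ref{sec_prelim} fixes the model and the two data structures we import.
Section~\ref{sec_codes} states the properties of the tree, which are proved in the appendices.
Section~\ref{sec_red} derives the dictionary from perfect hashing.
Section~\ref{sec_poly} treats polynomial universes, assuming a lemma about single blocks that is proved in Section~\ref{sec_block}.
Section~\ref{sec_general} extends the result to all universes.

\section{Preliminaries and Notations}\label{sec_prelim}
\subsection{Random access machine}
We use the word RAM with $w=\Omega(\lg U)$, whose unit-cost operations are arithmetic, comparisons, shifts and bitwise operations.
Arithmetic on $O(w)$-bit integers takes constant time, and so does finding the lowest set bit of a word~\cite{FW93}.
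Constants that depend only on the parameters of the problem are kept in the lookup table.
We use two classical data structures.

\begin{lemma}[\cite{FKS84}]\label{lem_fks}
	A set of $t$ keys from $[U]$, each with $O(\lg U)$ bits of data, can be stored in $O(t\lg U)$ bits with worst-case constant lookup time.
\end{lemma}

\begin{lemma}[\cite{DPT10}]\label{lem_dpt}
	For $N,\sigma\leq2^{O(w)}$, an array of $N$ elements of $[\sigma]$ can be stored in $N\lg\sigma+O(1)$ bits so that any entry is read in constant time, given $O(1+\lg N)$ words that depend only on $N$ and $\sigma$.
\end{lemma}

\subsection{Notations}
Logarithms are to base two, and $x\Div y=\lfloor x/y\rfloor$.
We write $\rank_A(x)$ for the number of elements of $A$ that are \emph{smaller} than $x$.
A \emph{rank query} returns this number and also tells whether $x\in A$.

In Sections~\ref{sec_codes}, \ref{sec_poly} and~\ref{sec_block} and in the appendices, we assume $2n\leq U\leq n^{O(1)}$ and set
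\[
	\kappa=\lceil\lg U\rceil,\qquad \delta=2^{-2\kappa},\qquad \eta=2^{-4\kappa}.
\]
There we also take $n$ to be large, since otherwise the whole input fits in $O(1)$ bits.

\section{Codes of Fractional Length}\label{sec_codes}
Our data structures are nonnegative integers written in binary.
An \emph{access} to an integer reads $O(\kappa)$ consecutive digits.
To \emph{decode} $X'$ from $X$ is to prepare so that each later access to $X'$ costs constant time and at most one access to $X$.

A positive number is \emph{short} if it has $O(\kappa)$ significant binary digits and an $O(\kappa)$-bit exponent.
Let $Z_i=K_i2^{M_i}$ be short integers for $i=1,2$, with $K_i\leq2^{O(\kappa)}$.
Write $X_i\in[Z_i]$ as $a_i2^{M_i}+b_i$ with $b_i\in[2^{M_i}]$, and define the \emph{pair}
\[
	\langle X_1,X_2\rangle=(a_1K_2+a_2)2^{M_1+M_2}+b_12^{M_2}+b_2\ \in[Z_1Z_2].
\]
One access reveals $a_1$ and $a_2$, while $b_1$ and $b_2$ are substrings.
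So given $Z_1$ and $Z_2$, both components are decoded in constant time.
Tuples of constant length are formed by repeated pairing.
This is the spillover representation of~\cite{Pat08}, with $a_i$ as the spill.

\begin{definition}
	Let $0\leq k\leq v\leq U$, and let $s$ be a multiple of $\delta$, possibly negative, with $|s|\leq2^{O(\kappa)}$.
	A \emph{$(v,k,s)$-code} is an integer $X\geq0$ with $X+1\leq2^s\binom{v}{k}$.
\end{definition}

Two codes can be merged so that the split of $k$ between them is recorded at almost no cost.

\begin{proposition}[merging]\label{prop_merge}
	Let $v_1+v_2\leq U$.
	For any $j$, a $(v_1,j,s_1)$-code $X_1$ and a $(v_2,k-j,s_2)$-code $X_2$ can be stored in a $(v_1+v_2,k,s_1+s_2+\delta)$-code $X$.
	Given $v_1,v_2,s_1,s_2$ and $k$, we can find $j$ and decode $X_1$ and $X_2$ with $O(\kappa^4)$ time and $O(1)$ accesses to $X$.
\end{proposition}

\begin{proposition}[tree]\label{prop_tree}
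	Let $rv\leq U$, and let $X_i$ be a $(v,k_i,s)$-code for each $i\in[r]$.
	They can be stored in an $(rv,k,r(s+\delta))$-code $X$, where $k=\sum_ik_i$.
	Given $r,v,k,s$ and $i$, we can find $k_i$ and $k_0+\cdots+k_{i-1}$ with $O(\kappa^5)$ time and $O(\kappa)$ accesses to $X$.
	After that, each access to $X_i$ takes $O(\kappa)$ time and at most one access to $X$.
\end{proposition}

Both are proved in Appendix~\ref{app_codes}.
Taking $v=1$, $s=0$ and all $X_i=0$ stores a $k$-subset of $[r]$ as an $(r,k,r\delta)$-code.
We call this the \emph{rank code} of the set.
It has $\lg\binom{r}{k}+O(1)$ bits, and it answers a rank query with $O(\kappa^5)$ time and $O(\kappa)$ accesses.

\section{Reduction to Perfect Hashing}\label{sec_red}
Theorem~\ref{thm_dict} follows at once from Theorem~\ref{thm_informal}.
Store the random bits and the perfect hashing of $S$.
Store the values by Lemma~\ref{lem_dpt}, with the value of $x$ in entry $h(x)$.
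The total is $\OPT+O(\lg n)$ bits.
A query computes $\hash(x)$ and then reads at most one entry.

\section{Perfect Hashing for Polynomial Universes}\label{sec_poly}
\begin{theorem}\label{thm_poly}
	Fix $\epsilon>0$ and an integer $c\geq7$, and let $2n\leq U\leq n^{O(1)}$.
	Given $O(\kappa)$ random bits and a fixed table of $O(n^\epsilon)$ words, a two-sided minimal perfect hashing of $S$ can be stored in $\lg\binom{U}{n}+O(1)$ bits, for every value of the random bits.
	Each query takes $O(\kappa^6)$ time in the worst case, and $O(1)$ time with probability $1-O(\kappa^{-c})$.
\end{theorem}

Let $\lambda=\kappa^c$.
By Bertrand's postulate, there is a prime $V$ such that $\mu:=nV/U$ lies in $[\lambda^6,2\lambda^6]$.
Note that $V\geq2\mu$.
Set
\[
	m_0=\lceil\mu-\lambda^4\rceil,\qquad m_1=\lfloor\mu+\lambda^4\rfloor,\qquad u=m_1-m_0,\qquad \ell=10\kappa^2u.
\]
A block of $V$ elements is \emph{good} if its number of keys is in $[m_0,m_1]$, and \emph{bad} otherwise.
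Say that $y\in[V]$ is \emph{near} $x\in[V]$ if $|x-y|<V/\lambda^7$.

\begin{lemma}[main technical lemma]\label{lem_block}
	There are a short integer $Z$ and a multiple $s$ of $\delta$ with $s+\lg Z\leq\ell+6\delta$, and a table of $O(n^\epsilon)$ words, with the following property.
	Let $A\subseteq[V]$ have size $m\in[m_0,m_1]$, let the \emph{cargo} be any string of $\ell$ bits, and let $\rho\in[2^\kappa]$.
	From these we can construct sets $E\subseteq T\subseteq[V]$ with
	\[
		|T|=m_1,\qquad |E|=u,\qquad T\setminus E\subseteq A\subseteq T,
	\]
	an integer $X_\main\in[Z]$, and a $(V,m,s)$-code $X_\aux$, such that:
	\begin{compactenum}[(i)]
		\item from $X_\main$ alone, rank queries to $T$ and $E$ at $x$ take $O(\kappa^2)$ time, and $O(1)$ time if at most one element of $T$ is near $x$;
		\item from $X_\main$, $X_\aux$, $m$ and $\rho$, a rank query to $A$ or an access to the cargo takes $O(\kappa^4)$ time, even if each access to $X_\aux$ costs $O(\kappa)$ time;
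		\item for fixed $A$ and cargo and uniform $\rho$, each element of $A$ is in $E$ with probability $O(\lambda^{-2})$, and each element of $[V]\setminus A$ is in $E$ with probability $O(\lambda^4/V)$.
	\end{compactenum}
\end{lemma}

We prove the lemma in Section~\ref{sec_block}, and use it now to prove Theorem~\ref{thm_poly}.

\paragraph{Blocks.}
Fix a prime $P\in(U,2U]$.
The random bits supply independent uniform values $\Delta\in[U]$, $\alpha\in\{1,\ldots,V-1\}$ and $\rho\in[2^\kappa]$, and a uniform polynomial $g$ of degree at most two over $\mathbb{F}_P$.
With $O(\kappa)$ bits these can be sampled up to statistical distance $O(1/U)$, which we ignore.

Let $N_0=U\Div V$.
For $x\in[U]$, put $x'=(x+\Delta)\bmod U$.
If $x'\geq N_0V$, we call $x$ a \emph{leftover} element.
Otherwise its \emph{row} is $r=x'\Div N_0\in[V]$, and we place it
\[
	\text{in block }(x'+g(r))\bmod N_0,\qquad\text{at position }\alpha r\bmod V.
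\]
This is a bijection, and each block receives one element from each row.
(Shifting rows in this way goes back to~\cite{TY79}.)

\paragraph{Preprocessing algorithm.}
Let $t$ be the number of bad blocks.
Two flag bits tell whether $t=0$, $0<t\leq N_0/\lambda$, or $t>N_0/\lambda$.
In the last case we store only the rank code of $S$, which meets the space bound and the worst-case time bound.

In the other cases, we move the bad blocks to the end, by swapping each bad block of index below $N_0-t$ with a good block of index at least $N_0-t$.
The first $N=\lfloor(1-2/\lambda)N_0\rfloor$ blocks are now good, and we call them \emph{primary}.
The other good blocks, followed by the leftover elements, form the \emph{secondary region}.
Say it has $v_\snd$ elements and $n_\snd$ keys.
It contains at least $N_0/\lambda$ good blocks, and $\lg\binom{V}{m}\geq\min(m,V-m)\geq\lambda^6/2$ for each of them.
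Since $\ell=O(\kappa^2\lambda^4)$,
\begin{equation}\label{eqn_enough}
	\lg\binom{v_\snd}{n_\snd}\geq N_0\lambda^5/2\geq N\ell.
\end{equation}
We proceed as follows.
\begin{compactenum}
	\item Compute the rank code $X_\snd$ of the secondary region.
	Cut its lowest $N\ell$ bits into $N$ cargo strings, and let $X'_\snd=X_\snd\Div2^{N\ell}$.
	By~\eqref{eqn_enough}, $X'_\snd$ is a $(v_\snd,n_\snd,v_\snd\delta-N\ell+1)$-code.
	\item Apply Lemma~\ref{lem_block} to each primary block $i$, with the $i$-th cargo string and the common $\rho$.
	Denote its sets by $A_i,T_i,E_i$.
	\item Store the $N$ integers $X_\main$ right after the flags.
	Writing $Z=K2^M$, their top parts go in an array over $[K]$ (Lemma~\ref{lem_dpt}), and their low $M$ bits are stored verbatim.
	\item Combine the $N$ codes $X_\aux$ into one code $X_\pri$ by Proposition~\ref{prop_tree}.
	Merge $X_\pri$ with $X'_\snd$ by Proposition~\ref{prop_merge}, and store the resulting code $X$.
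	\item If $t>0$, store the rank code of each bad block.
	Also store a dictionary (Lemma~\ref{lem_fks}) that maps the original index of each bad or moved block to its new index.
	For a bad block, it further gives the number of keys, the number of keys in earlier bad blocks, and a pointer to the rank code.
	A header placed after the array of step~3 holds $t$, the total number of keys in bad blocks, and pointers to $X$ and to the dictionary.
\end{compactenum}

\paragraph{Space analysis.}
Let $v=U-tV$, and let $k$ be the number of keys outside bad blocks.
Then $X$ is a $(v,k,s^*)$-code with
\[
	s^*=N(s+\delta)+(v_\snd\delta-N\ell+1)+\delta\leq-N\lg Z+O(1).
\]
Step~3 uses $N\lg Z+O(1)$ bits, so steps~3 and~4 together use $\lg\binom{v}{k}+O(1)$ bits.
This proves the bound when $t=0$.

Suppose $t>0$, and let the bad blocks have $k_1,\ldots,k_t$ keys.
The total space is
\begin{equation}\label{eqn_bad}
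	\lg\binom{v}{k}+\sum_{i=1}^t\lg\binom{V}{k_i}+O(t\kappa).
\end{equation}
Put $p=n/U$ and $q=1-p$.
Since $pV=\mu$ and $|k_i-\mu|>\lambda^4$, the Chernoff bound gives $\binom{V}{k_i}p^{k_i}q^{V-k_i}\leq2^{-\Omega(\lambda^2)}$.
Also $\binom{v}{k}p^kq^{v-k}\leq1$.
Finally $\binom{U}{n}p^nq^{U-n}\geq1/(U+1)$, because $n$ is a mode of this binomial distribution.
The powers of $p$ and $q$ cancel, and we get
\[
	\binom{v}{k}\prod_{i=1}^t\binom{V}{k_i}\leq(U+1)\,2^{-\Omega(t\lambda^2)}\binom{U}{n}.
\]
As $\lambda^2\gg\kappa$, the quantity~\eqref{eqn_bad} is less than $\lg\binom{U}{n}$.

\paragraph{Hash functions.}
Order $[U]$ in four groups:
the elements of primary blocks outside the sets $E_i$,
the elements of the sets $E_i$,
the secondary region,
and the bad blocks.
Within a group, order by block and then by position, with leftover elements last.
Let $h(x)$ be the number of keys that precede the key $x$, and let $\oh(x)$ be the number of non-keys that precede the non-key $x$.
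Both maps are bijections.

\paragraph{Query algorithm.}
We find the block $i$ and position $y$ of $x$ in constant time, consulting the dictionary if $t>0$.
If the block is primary, we query $T_i$ and $E_i$ at $y$.
If $y\notin E_i$, then $x$ is in the first group, and
\[
	\hash(x)=\begin{cases}
		\bigl(1,\ im_0+\rank_{T_i}(y)-\rank_{E_i}(y)\bigr)&\text{if }y\in T_i,\\
		\bigl(0,\ i(V-m_1)+y-\rank_{T_i}(y)\bigr)&\text{if }y\notin T_i.
	\end{cases}
\]

For the other groups, it suffices to test whether $x$ is a key, and to count the elements and the keys that precede it.
Decoding $X$ gives the number $n_\pri$ of keys in primary blocks, and hence $n_\snd=k-n_\pri$.
For any primary block $i$, Proposition~\ref{prop_tree} then gives $|A_i|$, $\sum_{j<i}|A_j|$ and access to its $X_\aux$.
So by Lemma~\ref{lem_block}(ii), a rank query to $A_i$ or an access to its cargo takes $O(\kappa^5)$ time in all.
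\begin{compactitem}
	\item If $y\in E_i$, then $x$ is preceded by $N(V-u)+iu+\rank_{E_i}(y)$ elements.
	The number of keys among them is $(N-i)m_0+\sum_{j<i}|A_j|+\rank_{A_i}(y)-\rank_{T_i}(y)+\rank_{E_i}(y)$.
	\item If $x$ is secondary, we query $X_\snd$, and add $NV$ elements and $n_\pri$ keys.
	This makes $O(\kappa)$ accesses to $X_\snd$, each served by $X'_\snd$ and $O(1)$ cargo strings.
	The time is $O(\kappa^6)$.
	\item If $x$ is in a bad block, we query the rank code of that block, and add the counts given by the header and the dictionary.
\end{compactitem}

\paragraph{Query time.}
Fix $S$ and $x$.
We expose the random choices in turn, and exclude a few events of probability $O(1/\lambda)$ each.

First expose $\Delta$.
There are fewer than $V$ leftover elements.
So $x$ is one of them with probability at most $V/U\leq1/\lambda$.
By Markov's inequality, more than $N_0$ keys are leftover with probability at most $\mu/N_0\leq1/\lambda$.
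Exclude both events.

Next expose $g$.
Each non-leftover element lands in a given block with probability $1/N_0\pm1/P$.
The number of keys in a fixed block is therefore a sum of $3$-wise independent indicators, one per row, with mean $\mu\pm O(1)$.
By Chebyshev's inequality, the block is bad with probability $O(\mu/\lambda^8)=O(\lambda^{-2})$.
Hence $t>N_0/\lambda$ with probability $O(1/\lambda)$.
The block of $x$ is also bad with probability $O(\lambda^{-2})$: after conditioning on the value of $g$ at the row of $x$, the other indicators remain pairwise independent, and the mean changes by at most one.
This block has original index at least $N$ with probability $O(1/\lambda)$.
Excluding these events, $x$ lies in a primary block $i$, at some position $y$.

Now expose $\alpha$.
The positions of $x$ and of another key in its block differ by a uniform nonzero residue modulo the prime $V$.
So that key is near $y$ with probability $O(\lambda^{-7})$.
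The block has $O(\lambda^6)$ keys, so we may exclude the event that any key other than $x$ is near $y$.

Finally expose $\rho$.
The set $A_i$ and the cargo are already fixed.
By Lemma~\ref{lem_block}(iii), $y\in E_i$ with probability $O(\lambda^{-2})$.
The expected number of non-keys of $E_i$ near $y$ is $O((V/\lambda^7+1)\lambda^4/V)=O(\lambda^{-2})$.
Excluding both events, $x$ is in the first group, and no element of $T_i$ other than $y$ is near $y$.
By Lemma~\ref{lem_block}(i), the query takes constant time.
This proves Theorem~\ref{thm_poly}.\qed

\section{Data Structure Pair for a Block}\label{sec_block}
The proof of Lemma~\ref{lem_block} uses two tools.
The first encodes a small set as an integer.

\begin{lemma}[small sets]\label{lem_small}
	Let $v\leq U$ and $k\leq\min(v,\lambda^7)$.
	There are a short integer $Z\leq2^\delta\binom{v}{k}$ and an encoding $\enc$ of the $k$-subsets of $[v]$ by elements of $[Z]$ with the following property.
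	Using a table of $O(n^{\epsilon/2})$ words, a rank query at $x$ takes $O(\kappa^2)$ time.
	It takes $O(1)$ time if at most one element of the set is at distance less than $v/\lambda^7$ from $x$, which always holds when $v\leq\lambda^7$.
\end{lemma}

The second turns a string into a set and a remainder.

\begin{lemma}[data interpretation]\label{lem_interpret}
	Let $1\leq v\leq U$, $z\leq v$ and $5\kappa^2z\leq L\leq\kappa^{O(1)}$.
	There are a short integer $Z\leq2^{L+\delta}/\binom{v}{z}$ and a map that sends each string of $L$ bits to a $z$-subset $I\subseteq[v]$ and a remainder $Y\in[Z]$, with the following property.
	Using a table of $\kappa^{O(1)}$ words, an access to the string takes $O(\kappa)$ rank queries to $I$, $O(\kappa)$ accesses to $Y$, and $O(\kappa^2)$ time.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem_block}]
Let $z=m_1-m$, so that $0\leq z\leq u$.
Number the non-keys $[V]\setminus A$ in increasing order from $0$, and likewise the keys $A$.

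\paragraph{Preprocessing algorithm.}
Apply Lemma~\ref{lem_interpret} to the two halves of the cargo.
The first half gives a $z$-subset $I_0\subseteq[V-m]$ and a remainder $Y_0$.
The second gives a $(u-z)$-subset $I_1\subseteq[m]$ and a remainder $Y_1$.
Let $E^0$ be the non-keys with numbers in $(I_0+\rho)\bmod(V-m)$, and let $E^1$ be the keys with numbers in $(I_1+\rho)\bmod m$.
Set
\[
	T=A\cup E^0,\qquad E=E^0\cup E^1.
\]
These sets have the required sizes and inclusions.
The shift $\rho$ takes each residue with at most twice the uniform probability.
So a key is in $E$ with probability at most $2u/m$, and a non-key with probability at most $2u/(V-m)$.
As $u\leq2\lambda^4$, $m\geq\lambda^6/2$ and $V-m\geq V/3$, this proves~(iii).

For $F\subseteq F'$, write $F|F'=\{\rank_{F'}(x):x\in F\}$, a subset of $[|F'|]$.
Using Lemma~\ref{lem_small}, define
\[
	X_\main=\langle\enc(T),\enc(E|T)\rangle,\qquad X_\aux=\langle\enc(E^0|E),Y_0,Y_1\rangle.
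\]
The table contains those of the two lemmas for every $m\in[m_0,m_1]$, which is $O(n^\epsilon)$ words in all.

\paragraph{Space analysis.}
Let $W=\binom{V}{m_1}\binom{m_1}{u}$.
The range $Z$ of $X_\main$ does not depend on $m$, and $Z\leq2^{2\delta}W$.
Counting the triples $(A,E^0,E^1)$ in two ways gives
\[
	\binom{V}{m}\binom{V-m}{z}\binom{m}{u-z}=W\binom{u}{z}.
\]
Hence the range of $X_\aux$ is at most
\[
	\frac{2^{\ell+3\delta}\binom{u}{z}}{\binom{V-m}{z}\binom{m}{u-z}}=\frac{2^{\ell+3\delta}}{W}\binom{V}{m}.
\]
Let $s$ be $\ell+3\delta-\lg W$ rounded up to a multiple of $\delta$.
Then $X_\aux$ is a $(V,m,s)$-code, and $s+\lg Z\leq\ell+6\delta$.

\paragraph{Query algorithm.}
We have $\rank_E(x)=\rank_{E|T}(\rank_T(x))$, and $x\in E$ exactly when $x\in T$ and $\rank_T(x)\in E|T$.
The set $E|T$ has a universe of size $m_1\leq\lambda^7$, so querying it takes constant time.
This proves~(i).

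Given $m$, we can decode the components of $X_\aux$.
Then
\[
	\rank_{E^0}(x)=\rank_{E^0|E}(\rank_E(x)),\qquad \rank_A=\rank_T-\rank_{E^0},\qquad \rank_{E^1}=\rank_E-\rank_{E^0},
\]
and each of these takes $O(\kappa^2)$ time.
To count the elements of $(I_1+\rho)\bmod m$ below a threshold $j$, we find an $x$ with $\rank_A(x)=j$ by binary search, and return $\rank_{E^1}(x)$.
A constant number of such counts answer a rank query to $I_1$, in $O(\kappa^3)$ time.
The same works for $I_0$, using $x-\rank_A(x)$ and $\rank_{E^0}$.
By Lemma~\ref{lem_interpret}, an access to the cargo takes $O(\kappa^4)$ time.
This proves~(ii).
\end{proof}

\subsection{Data interpretation}
\begin{proof}[Proof of Lemma~\ref{lem_interpret}]
Call $b=5\kappa$ bits a \emph{chunk}.
For $v\leq2^d$, we recursively map a string of $zd$ chunks to a $z$-subset of $[v]$ and a remainder in $[Z(v,z,d)]$, where
\begin{equation}\label{eqn_interpret}
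	Z(v,z,d)\leq(1+\eta)^{2zd}\,2^{zdb}\Big/\binom{v}{z}.
\end{equation}
Taking $d=\kappa$, and appending the unused bits of the string to the remainder, gives the range claimed in the lemma.

If $z=0$ or $v=1$, the set is forced and the remainder is the string itself.
Otherwise let $v_1=\lfloor v/2\rfloor$ and $v_2=\lceil v/2\rceil$, and for $0\leq j\leq z$ let
\[
	R_j=\left\lfloor(1+\eta)\,2^b\binom{v_1}{j}\binom{v_2}{z-j}\Big/\binom{v}{z}\right\rfloor.
\]
Then $\sum_jR_j\geq(1+\eta)2^b-(z+1)\geq2^b$.
So consecutive intervals of lengths $R_0,\ldots,R_z$ cover $[2^b]$.
The first chunk, read as an integer, lies in some interval $j$, at an offset $r\in[R_j]$.
Let $Y'$ be the next $z-1$ chunks.
Use the following $j(d-1)$ chunks to choose $j$ elements of the first half of $[v]$, and the last $(z-j)(d-1)$ chunks to choose $z-j$ elements of the second half.
If these two recursive calls leave remainders $Y_1$ and $Y_2$, our remainder is $\langle r,Y',Y_1,Y_2\rangle$.
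By induction, its range is
\[
	R_j\cdot2^{(z-1)b}\cdot Z(v_1,j,d-1)\cdot Z(v_2,z-j,d-1)\leq(1+\eta)^{2z(d-1)+1}\,2^{zdb}\Big/\binom{v}{z}.
\]
Let $Z(v,z,d)$ be the largest of these ranges over all $j$ with $R_j>0$, rounded up to $b$ significant bits.
The rounding costs a factor of at most $1+\eta$, which proves~\eqref{eqn_interpret}.

At most two sizes $v$ occur at each depth, so all ranges and intervals fit in the table.
To read a chunk, we walk down the recursion.
At each node, two rank queries to $I$ give $j$, and we decode the remainder.
The desired chunk is then determined by $j$ and $r$, or lies in $Y'$, or belongs to one known child.
There are at most $\kappa$ levels, and an access at depth $i$ costs $O(i)$ time and at most one access to $Y$.
\end{proof}

\subsection{Small sets}
\begin{proof}[Proof of Lemma~\ref{lem_small}]
Let $b=5\kappa$ and $B=\lceil\sqrt\kappa\rceil$.
For $v\leq B^d$, we recursively construct an encoding whose range $Z(v,k)$ has at most $b+2$ significant bits and satisfies
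\begin{equation}\label{eqn_small}
	Z(v,k)\leq(1+\eta)^{kd}\binom{v}{k}.
\end{equation}
With $d\leq\kappa$, this gives the claimed range.
The binary expansion of $Z(v,k)$ partitions $[Z(v,k)]$ into at most $b+2$ intervals, largest first, whose lengths are powers of two.
Call them \emph{cubes}.
An element of a cube of length $2^f$ consists of a fixed prefix followed by $f$ \emph{free bits}.

\paragraph{Preprocessing algorithm.}
If $k=0$ we store nothing, and if $k=1$ we store the element, so that $Z(v,k)=\binom{v}{k}$.
Otherwise cut $[v]$ at the points $\lceil iv/B\rceil$ into $B$ parts of sizes $v_1,\ldots,v_B$, and encode the set within each part recursively.
The \emph{pattern} of the set lists, for each part, its number of elements $k_i$ and the cube that contains its encoding.
The number of possible patterns is
\[
	\Pi\leq\bigl((k+1)(b+2)\bigr)^B=2^{O(\sqrt\kappa\lg\kappa)}=n^{o(1)}.
\]
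The set is determined by its pattern $\pi$ and the concatenation of the free bits of the $B$ parts.
The length $f_\pi$ of this concatenation depends only on $\pi$.
By induction,
\[
	\Sigma:=\sum_\pi2^{f_\pi}=\sum_{k_1+\cdots+k_B=k}\ \prod_{i=1}^BZ(v_i,k_i)\leq(1+\eta)^{k(d-1)}\binom{v}{k}.
\]
Let $e=\max(0,\lfloor\lg\Sigma\rfloor-b)$, and give pattern $\pi$ an interval of length $2^{\max(f_\pi,e)}$.
Lay out these intervals from $0$ in order of decreasing length, so that each starts at a multiple of its length.
The encoding of the set is the start of its pattern's interval plus its free bits.

The total length $Z(v,k)$ is a multiple of $2^e$, and it is at most $(1+\Pi2^{-b})\Sigma\leq(1+\eta)\Sigma$.
So it is less than $2^{e+b+2}$, and it satisfies~\eqref{eqn_small}.

\paragraph{Lookup table.}
Let $X$ be an encoding.
Because the intervals are aligned, the pattern is determined by a prefix of the $(b+2)$-bit number $X\Div2^e$, and the $\Pi$ prefixes form a prefix code.
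We store them in a trie that reads $\lceil(\epsilon/4)\lg n\rceil$ bits per step.
It has constant depth and $O(\Pi n^{\epsilon/4})$ entries.
For each pattern and each part $i$, we store $k_i$, the sum $k_1+\cdots+k_{i-1}$, the prefix of the cube, and the location of its free bits.
Only $\kappa^{O(1)}$ pairs $(v,k)$ arise in the recursion, so the table has $O(n^{\epsilon/2})$ words.

\paragraph{Query algorithm.}
Find the pattern, decode the encoding of the part that contains $x$, add the number of elements in earlier parts to the answer, and recurse.
Stop on reaching a part with at most one element.
If this happens at depth $d$, the time is $O(d^2)$, and always $d\leq\kappa$.
The part at depth $14c$ has size at most $\lceil v/\lambda^7\rceil$, so all its points are at distance less than $v/\lambda^7$ from $x$.
Under the condition in the lemma, we therefore stop by that depth.
\end{proof}

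\section{Perfect Hashing for Sets of Any Size}\label{sec_general}
\begin{theorem}[main theorem]\label{thm_main}
	Fix $\epsilon>0$ and an integer $c\geq7$.
	For all $U$ and $2\leq n\leq U/2$, there is a lookup table of $O(n^\epsilon)$ words such that the following holds on a RAM with $w=\Omega(\lg U)$.
	Given an $n$-subset $S\subseteq[U]$ and a string $\cR$ of $O(\lg n)$ bits, the preprocessing algorithm outputs a data structure $\cD$ of at most
	\[
		\lg\binom{U}{n}+O(1)
	\]
	bits, which defines bijections $h:S\to[n]$ and $\oh:[U]\setminus S\to[U-n]$.
	For every $x\in[U]$, the query algorithm computes $\hash(x)$ from $\cD$, $\cR$ and the table in time
	\begin{compactitem}
		\item $O(\lg^6n)$ for every $\cR$, and
		\item $O(1)$ with probability $1-O(\lg^{-c}n)$ over a uniform $\cR$.
	\end{compactitem}
	In particular, the expected time is constant.
\end{theorem}

The cases $n\leq1$ are trivial, and for $n>U/2$ we exchange keys with non-keys.
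So Theorem~\ref{thm_informal} follows for all $n$.

\begin{proof}
Let $Q_0=2^{\lceil C\lg n\rceil}$ for a large absolute constant $C$, and let $Q_1\leq Q_0$ be the least power of two that is at least $2n^2$.
If $U<2nQ_0$, we apply Theorem~\ref{thm_poly}.
Assume from now on that $U\geq2nQ_0$.

\paragraph{Keys in distinct cells.}
Given $Q\in\{Q_0,Q_1\}$ and an integer function $g$ with $g(0)=0$, call $x\Div Q$ the \emph{row} of $x$, and define
\[
	\cell(x)=\bigl(x+g(x\Div Q)\bigr)\bmod Q.
\]
The row and the cell determine $x$, and $\cell(x)=x$ for $x<Q$.
Suppose the keys lie in distinct cells.
Apply Theorem~\ref{thm_poly} to the set of occupied cells in $[Q]$, obtaining bijections $h'$ and $\oh'$.
Store the row of each key $y$ in entry $h'(\cell(y))$ of an array, by Lemma~\ref{lem_dpt}.
Up to $O(1)$ bits, the space is the logarithm of
\[
	\binom{Q}{n}\lceil U/Q\rceil^n\leq\frac{(U+Q)^n}{n!}\leq\binom{U}{n}\left(\frac{U+Q}{U-n}\right)^n=O(1)\cdot\binom{U}{n}.
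\]
For a query $x$, one inner query and at most one array entry tell whether its cell contains a key, and if so, which key $y$.
We return
\[
	\hash(x)=\begin{cases}
		(1,h'(\cell(x)))&\text{if }x\in S,\\
		(0,\oh'(x))&\text{if }x<Q\text{ and its cell is empty},\\
		(0,y-n)&\text{if }x<Q\text{ and its cell holds a key }y\neq x,\\
		(0,x-n)&\text{if }x\geq Q\text{ and }x\notin S.
	\end{cases}
\]
The second line takes each value in $[Q-n]$ once.
In the third line, $y$ ranges over the keys that are at least $Q$.
So the last two lines take each value in $\{Q-n,\ldots,U-n-1\}$ once, and both hash functions are bijections.

Let $\tau$ be the largest integer such that two distinct keys are congruent modulo $2^\tau$.
If $2^\tau<Q_0$, then $Q=Q_0$ and $g=0$ put the keys in distinct cells, and we are done.
One flag bit distinguishes this case from the next.

\paragraph{Two keys with a long common suffix.}
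Now $\tau\geq C\lg n$, and we take $Q=Q_1$.
We use the two-step hashing of~\cite{FKS84}.
Reduce the rows of the keys modulo $2^\tau$.
The product of the nonzero differences of the results has fewer than $\tau n^2$ prime factors.
So some prime $q$ with $Q\leq q\leq(n\tau)^{O(1)}$ divides none of these differences.
For $a\in[q]$, let
\[
	g(r)=\bigl(a\cdot(r\bmod2^\tau)\bigr)\bmod q.
\]
Consider two keys $x\neq x'$, with rows $r$ and $r'$.
If $r\equiv r'\pmod{2^\tau}$, then $g(r)=g(r')$, so a common cell would force $x\equiv x'\pmod{2^\tau Q}$.
This contradicts the choice of $\tau$.
Otherwise, a common cell means $g(r)-g(r')\equiv x'-x\pmod Q$.
This leaves at most $3q/Q$ values in $(-q,q)$ for $g(r)-g(r')$, and each of them determines $a$.
Since $3\binom{n}{2}<Q$, some $a$ puts all keys in distinct cells.

It remains to pay for describing $g$.
Take distinct keys $y\equiv y'\pmod{2^\tau}$.
The row of $y$ is determined by the row of $y'$ together with $y\Div2^\tau$.
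So we omit it from the array, which now has $n-1$ entries, and store $y\Div2^\tau$ instead.
This saves $\tau-\lg Q-O(1)$ bits.

A header holds $\tau$, $q$, $a$, and the indices $h'(\cell(y))$ and $h'(\cell(y'))$.
We write these five numbers with a common width, preceded by that width in unary, so the header is parsed in constant time.
It has $O(\lg n+\lg\tau)$ bits, where the constant does not depend on $C$.
The total space is therefore
\[
	\lg\binom{U}{n}+O(\lg n+\lg\tau)-\tau+O(1)\leq\lg\binom{U}{n}+O(1)
\]
once $C$ is large enough.

In both cases a query makes one call to Theorem~\ref{thm_poly}, on a universe of size $n^{O(1)}$, and does constant additional work.
The lookup table holds the tables of Theorem~\ref{thm_poly} and Lemma~\ref{lem_dpt} for the two cases.
\end{proof}

\section{Discussions and Open Problems}
The slow queries are those that need a prefix sum or a cargo string, and randomness serves only to keep a fixed query away from them and from crowded neighborhoods.
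The dictionary of~\cite{HLYZZ25} has no slow queries, but it has larger redundancy and a much longer hash function.
We do not know whether worst-case constant time is possible with $O(\lg n)$ redundancy, or whether two-sided minimal perfect hashing admits it even with redundancy $n^\epsilon$.

\appendix

\section{Proofs for Codes of Fractional Length}\label{app_codes}
We need one numerical fact, which is proved in Appendix~\ref{app_binom}.

\begin{claim}\label{cl_binom}
	Let $v=v_1+v_2\leq U$ and $0\leq k\leq v$, and let $s$ be a multiple of $\delta$ with $|s|\leq2^{O(\kappa)}$.
	Each of the following can be computed deterministically in $O(\kappa^3)$ time:
	\begin{compactitem}
		\item a short number $\Lambda(v,k,s)$ between $2^s\binom{v}{k}$ and $(1+\eta)2^s\binom{v}{k}$;
		\item for given $j$, a multiple $\tilde H_j\geq0$ of $\eta$ within $\eta$ of $H_j:=\sum_{i<j}\binom{v_1}{i}\binom{v_2}{k-i}\big/\binom{v}{k}$.
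	\end{compactitem}
\end{claim}

\begin{proof}[Proof of Proposition~\ref{prop_merge}]
Let $v=v_1+v_2$, and for $0\leq i\leq k+1$ define
\[
	G_i=(\tilde H_i+2\eta i)\,(1+\eta)^2\,\Lambda(v,k,s_1+s_2).
\]
Then for every $i\leq k$,
\[
	G_{i+1}-G_i\geq(1+\eta)^2\,2^{s_1+s_2}\binom{v_1}{i}\binom{v_2}{k-i}\geq0.
\]
Let $Z_1=\lfloor\Lambda(v_1,j,s_1)\rfloor$ and $Z_2=\lfloor\Lambda(v_2,k-j,s_2)\rfloor$.
These are short integers with $X_1<Z_1$ and $X_2<Z_2$.
The integer $Z_1Z_2$ is at most $G_{j+1}-G_j$, and hence at most $\lfloor G_{j+1}\rfloor-\lfloor G_j\rfloor$.
So
\[
	X:=\lfloor G_j\rfloor+\langle X_1,X_2\rangle
\]
satisfies $\lfloor G_j\rfloor\leq X<\lfloor G_{j+1}\rfloor$.
It is a code with the stated parameters, because
\[
	X+1\leq G_{k+1}\leq\bigl(1+(2k+3)\eta\bigr)(1+\eta)^3\,2^{s_1+s_2}\binom{v}{k}\leq2^{s_1+s_2+\delta}\binom{v}{k}.
\]

From $\Lambda(v,k,s_1+s_2)$ we can read off an $e\geq0$ such that every $\lfloor G_i\rfloor$ is a multiple of $2^e$ and is less than $2^{e+O(\kappa)}$.
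One access gives $X\Div2^e$, and binary search finds $j$ in $O(\kappa^4)$ time.
Subtracting $\lfloor G_j\rfloor$ changes only these top digits.
This decodes the pair, and then $X_1$ and $X_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_tree}]
Apply Proposition~\ref{prop_merge} along a balanced binary tree with leaves $X_0,\ldots,X_{r-1}$.
A node with $r'$ leaves holds a code whose third parameter is $r's+(r'-1)\delta$, which the decoder knows.
Walking from the root to leaf $i$ reveals the counts of both children at each step, and hence $k_i$ and the prefix sum.
There are at most $\kappa$ steps.
An access at depth $d$ costs $O(d)$ time and at most one access to $X$.
\end{proof}

\section{Approximating Binomial Sums}\label{app_binom}
The proof uses the well-known fact that a binomial distribution has few significant Fourier coefficients (see, e.g., \cite{DKS16}).

\begin{proof}[Proof of Claim~\ref{cl_binom}]
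The cases $k\in\{0,v\}$ need only the evaluation of $2^s$, described below.
Otherwise let $p=k/v$, $q=1-p$ and $\beta_a(i)=\binom{a}{i}p^iq^{a-i}$.
Then
\[
	H_j=\frac{\sum_{i<j}\beta_{v_1}(i)\beta_{v_2}(k-i)}{\beta_v(k)},\qquad \binom{v}{k}=\frac{\beta_v(k)}{p^kq^{v-k}},\qquad \beta_v(k)\geq\frac1{v+1}.
\]
The numbers $2^s$ and $p^kq^{v-k}$ can be computed to relative error $2^{-\Theta(\kappa)}$ in $O(\kappa)$ time, by Taylor series and repeated squaring.
So it suffices to compute $\beta_v(k)$ and the numerator of $H_j$ to additive error $O(U2^{-t})$, where $t$ is a large constant times $\kappa$.

Fix $a\leq U$, and let $\nu=apq$ be the variance of $\beta_a$.
By Bernstein's inequality, all but $2^{-t}$ of the mass of $\beta_a$ lies in a window of $W=O(\sqrt{\nu t}+t)$ consecutive integers around $ap$.
We take $W$ odd, and approximate $\beta_a$ by zero outside the window.
For $i$ inside it, $\beta_a(i)$ is within $2^{-t}$ of
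\[
	\sum_{i'\equiv i\ (\mathrm{mod}\ W)}\beta_a(i')=\frac1W\sum_{|r|<W/2}(q+p\,\omega^r)^a\,\omega^{-ri},\qquad\text{where }\omega=e^{2\pi\sqrt{-1}/W}.
\]
Since $|q+p\,\omega^r|^2=1-4pq\sin^2(\pi r/W)$, we have $|q+p\,\omega^r|^a\leq\exp(-8\nu r^2/W^2)$.
If $\nu\leq t$, the sum has only $O(t)$ terms.
If $\nu>t$, the bound is $\exp(-\Omega(r^2/t))$, so keeping only the terms with $|r|=O(t)$ adds an error of at most $2^{-t}$.
In either case, $\beta_a$ is approximated on its window by a sum of $O(t)$ geometric sequences in $i$.
This gives $\beta_v(k)$ directly.

Substitute these approximations for $\beta_{v_1}$ and $\beta_{v_2}$, whose windows have lengths $W_1$ and $W_2$, say.
The numerator of $H_j$ changes by $O(U2^{-t})$, and it becomes a sum of $O(t^2)$ geometric series over one interval of indices.
Each ratio is a $(W_1W_2)$-th root of unity.
So it either equals $1$, which we test exactly on the exponents, or is at distance at least $1/(W_1W_2)$ from $1$.
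Each coefficient and each closed-form sum therefore takes $O(\kappa)$ operations on $O(\kappa)$-bit numbers, again by Taylor series and repeated squaring.
Rounding errors are amplified by a factor of at most $U^{O(1)}$, so this precision suffices.
The total time is $O(\kappa^3)$.
\end{proof}

\end{document}
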